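\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\Ass{\operatorname{Ass}}
\def\Spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}
\def\bsg{{\boldsymbol{g}}}
\def\bsG{{\boldsymbol{G}}}
\def\bsu{{\boldsymbol{u}}}
\def\bsv{{\boldsymbol{v}}}
\def\bsx{{\boldsymbol{x}}}
\def\bsy{{\boldsymbol{y}}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakc{\mathfrak{c}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
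\def\calD{\mathcal{D}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\tilde{\widetilde}
\def\to{\longrightarrow}

\begin{document}
\title{Uniform bounds for integer torsion in local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $k$ and $d$, we prove that there is a positive integer $N$ with the following property: whenever $\fraka\subseteq R=\ZZ[x_1,\dots,x_n]$ is generated in degree at most $d$, multiplication by $N$ carries the torsion subgroup of $H^k_\fraka(R)$ onto a divisible group. The integer $N$ is independent of $n$, of the number of generators, and of their coefficients. Hence the Bockstein homomorphisms into degree $k$ vanish, for all such ideals at once, outside one finite set of primes. If the coefficients are bounded by $h\ge3$, then $H^k_\fraka(R)$ has at most $C\log h/\log\log h$ associated primes, where $C$ depends only on $k$ and $d$; this rate of growth is optimal.
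\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider an ideal $\fraka$ of $R=\ZZ[x_1,\dots,x_n]$, and let $T$ be the torsion subgroup of $H^k_\fraka(R)$. For a prime integer $p$, the Bockstein homomorphism
\[
\beta_p^{k-1}\colon H^{k-1}_\fraka(R/pR)\to H^k_\fraka(R/pR)
\]
vanishes exactly when every element of order $p$ in $T$ lies in $pT$. Singh and Walther \cite[Theorem~3.1]{SW} showed that it vanishes outside a finite set of primes; their set is read off from Koszul cohomology, and varies with $\fraka$. We show that a single finite set serves for all ideals generated in degree at most $d$, and that the failure at the remaining primes is uniformly bounded: there is a positive integer $N=N(k,d)$ such that
\[
NT\ \text{ is a divisible group}.
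\]
The divisible torsion does depend on the coefficients of the generators, and we bound it as well. If the coefficients have absolute value at most $h$, with $h\ge3$, then the primes that are zerodivisors on $H^k_\fraka(R)$ have product at most $h^C$, and
\[
\big|\Ass H^k_\fraka(R)\big|\ \le\ C\,\frac{\log h}{\log\log h}\,,
\]
where $C=C(k,d)$. These assertions make up Theorem~\ref{thm:main}. Neither the number of variables nor the number of generators enters into them.

The background is Lyubeznik's conjecture \cite[Remark~3.7]{Ly1} on the finiteness of $\Ass H^k_\fraka(R)$ for regular rings. Over a hypersurface, every prime integer may be a zerodivisor on a local cohomology module \cite{Singh}. For smooth $\ZZ$-algebras, the conjecture was proved by Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ}. We use their theorem, and Theorem~\ref{thm:main} is a uniform and quantitative form of it for polynomial rings. For ramified regular local rings the conjecture was recently disproved by Ma \cite{Ma}.

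Torsion that is not divisible is behind several of the differences between mixed and equal characteristic. The module in Ma's example is killed by $2$. So is the unfaithful top local cohomology module of Datta, Switala, and Zhang \cite{DSZ}, and a failure of divisibility also underlies the example on injective dimension in \cite{HNPW}. Such torsion occurs at every prime, already for monomial ideals \cite[Example~5.11]{SW}. In the monomial case it is governed by finite simplicial complexes. Arbitrary ideals of bounded degree, on the other hand, can degenerate at any prescribed primes, and one might expect these degenerations to produce such torsion. Our theorem says that, away from the divisors of $N(k,d)$, they never do. In particular, a module $H^k_\fraka(R)$ that is not faithful is killed by $N(k,d)$; see Corollary~\ref{cor:faithful}.

Over a field, bounds that are free of the number of variables are familiar from the solution of Stillman's conjecture by Ananyan and Hochster~\cite{AH}; see also \cite{ESS}. We need that result only to count the associated primes that contain no prime integer. For the torsion, we adapt a theorem of Y.~Zhang~\cite{Zhang}, who bounded the heights of associated primes of local cohomology in characteristic $p$ by the sum of the degrees of the generators. The use of a lift of Frobenius, and the fact that Bockstein homomorphisms depend only on $\fraka$ modulo $p$, come from \cite{SW}. We also use Lyubeznik's theory of $F$-modules \cite{Ly2}, along with a version modulo $p^e$ in the spirit of Emerton and Kisin \cite{EK}. Our proof proceeds by Noetherian induction, and does not give numerical values for $N$ and $C$.

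Section~\ref{sec:bockstein} translates divisibility into a condition that depends only on the ideal modulo $p$. Section~\ref{sec:families} proves uniformity when the number of variables is fixed, and Section~\ref{sec:sections} shows that $(k-1)d$ variables are enough. The main theorem is proved in Section~\ref{sec:main}. The examples in Section~\ref{sec:examples} show that the growth in $h$ is optimal, and that $N$ must depend on both $k$ and $d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher Bockstein homomorphisms}
\label{sec:bockstein}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An ideal of a polynomial ring is \emph{generated in degree at most $d$} if it is generated by polynomials, not necessarily homogeneous, of degree at most~$d$. Koszul cohomology is denoted by $H^\bullet(\bsg;-)$.

\begin{definition}
Let $S$ be a Noetherian ring, $\pi$ a nonzerodivisor of $S$, and $\fraka$ an ideal. Fix $k\ge1$. We write $T^k_\fraka(S)$ for the submodule of $H^k_\fraka(S)$ formed by the elements killed by some power of $\pi$. For $e\ge0$, set
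\[
Z_e\ =\ \operatorname{image}\big(H^{k-1}_\fraka(S/\pi^{e+1}S)\to H^{k-1}_\fraka(S/\pi S)\big)\,.
\]
Thus $Z_0\supseteq Z_1\supseteq Z_2\supseteq\cdots$, where $Z_0=H^{k-1}_\fraka(S/\pi S)$, and $Z_1$ is the kernel of the Bockstein homomorphism. The later terms are the cycles in the Bockstein spectral sequence. A module $M$ is \emph{$\pi$-divisible} if $\pi M=M$.
\end{definition}

\begin{lemma}
\label{lemma:divisible}
Let $c\ge0$. The module $\pi^cT^k_\fraka(S)$ is $\pi$-divisible if and only if $Z_e=Z_c$ for each $e\ge c$.
\end{lemma}

\begin{proof}
Set $T=T^k_\fraka(S)$. The connecting map $\delta\colon H^{k-1}_\fraka(S/\pi S)\to H^k_\fraka(S)$ has image $(0:_T\pi)$. The module $Z_e$ is the kernel of the connecting map for
\[
0\to S/\pi^eS\overset{\pi}\to S/\pi^{e+1}S\to S/\pi S\to0\,.
\]
That map is $\delta$ followed by $H^k_\fraka(S)\to H^k_\fraka(S/\pi^eS)$, and the latter has kernel $\pi^eH^k_\fraka(S)$. Since $T\cap\pi^eH^k_\fraka(S)=\pi^eT$, we obtain
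\[
Z_e=\delta^{-1}(\pi^eT)\,.
\]
Put $M=\pi^cT$. The equalities $Z_e=Z_c$ for $e\ge c$ therefore amount to
\begin{equation}
\label{eqn:socle}
(0:_M\pi)\ \subseteq\ \pi^jM\qquad\text{for each }j\ge0\,.
\end{equation}
This certainly holds if $M$ is $\pi$-divisible. Conversely, assume \eqref{eqn:socle}, and let $\eta\in M$ be killed by $\pi^j$, where $j\ge1$. Then $\pi^{j-1}\eta=\pi^j\xi$ for some $\xi\in M$, so $\eta-\pi\xi$ is killed by $\pi^{j-1}$. By induction on $j$, it follows that $\eta\in\pi M$.
\end{proof}

\begin{remark}
\label{rem:lifts}
On modules that are killed by a power of $\pi$, the functors $H^\bullet_\fraka$ and $H^\bullet_{\fraka+\pi S}$ are naturally isomorphic. Hence the chain $Z_\bullet$ depends only on the radical of $\fraka+\pi S$; compare \cite[Lemma~2.4]{SW}. By Lemma~\ref{lemma:divisible}, \emph{whether $\pi^cT^k_\fraka(S)$ is $\pi$-divisible depends only on this radical}, although the module $T^k_\fraka(S)$ depends on $\fraka$ itself.

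Note also that the formation of $Z_e$ and of $T^k_\fraka(S)$ commutes with flat extensions of $S$.
\end{remark}

We will use the following case of \cite[Theorem~4.1]{BBLSZ}.

\begin{theorem}[Bhatt, Blickle, Lyubeznik, Singh, Zhang]
\label{thm:BBLSZ}
Let $S$ be a polynomial ring in finitely many variables over a discrete valuation ring of mixed characteristic with uniformizer $\pi$, and let $\bsg$ be a finite sequence in $S$. If $\pi$ is a nonzerodivisor on $H^k(\bsg;S)$, then it is a nonzerodivisor on $H^k_{(\bsg)}(S)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of ideals}
\label{sec:families}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $\bsy=y_1,\dots,y_m$ is a fixed list of variables, where $m\ge0$. The ring of Witt vectors of a perfect field $\kappa$ is denoted by $W(\kappa)$.

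We recall three facts from \cite{Ly2}. Let $Q$ be a smooth $\FF_p$-algebra. An $F$-module over $Q$ is a module $L$ equipped with an isomorphism between $L$ and its Frobenius pullback $F^*L$. It is $F$-finite if it arises as the direct limit of
\[
L^0\to F^*L^0\to F^{2*}L^0\to\cdots
\]
for a finitely generated module $L^0$, the maps being the pullbacks of the first. Local cohomology modules of $Q$ are $F$-finite \cite[Proposition~2.10]{Ly2}; $F$-module subquotients of $F$-finite modules are $F$-finite \cite[Theorem~2.8]{Ly2}; and $F$-finite modules have finite length as $F$-modules \cite[Theorem~3.2]{Ly2}.

\begin{proposition}
\label{prop:generic}
Let $A$ be a domain that is finitely generated as a $\ZZ$-algebra, and let $\bsg=g_1,\dots,g_t$ be elements of $A[\bsy]$. There exist a nonzero element $a\in A$ and a positive integer $N$ with the following property.

Let $\phi\colon A\to\kappa$ be a homomorphism to a perfect field of characteristic $p>0$, with $\phi(a)\neq0$. Set $W=W(\kappa)$, and let $\frakb$ be an ideal of $W[\bsy]$ whose image in $\kappa[\bsy]$ is generated by $\phi(\bsg)$. Then $N\,T^k_\frakb(W[\bsy])$ is $p$-divisible for each $k\ge1$.
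\end{proposition}

\begin{proof}
By Remark~\ref{rem:lifts}, for each $\phi$ it is enough to treat one ideal $\frakb$ of our choice.

\smallskip
\emph{Case 1: $A$ has characteristic zero.} After inverting a nonzero element, we may assume that $A$ is smooth over $\ZZ$ and, by generic freeness, that each $H^j(\bsg;A[\bsy])$ is a free $A$-module. By smoothness, $\phi$ lifts to $\tilde\phi\colon A\to W$. The Koszul complex on $\bsg$ is a bounded complex of free $A$-modules with free cohomology, so
\[
H^k\big(\tilde\phi(\bsg);W[\bsy]\big)\ =\ H^k(\bsg;A[\bsy])\otimes_AW\,,
\]
and this is a free $W$-module. For $\frakb=(\tilde\phi(\bsg))$, Theorem~\ref{thm:BBLSZ} gives $T^k_\frakb(W[\bsy])=0$. Thus $N=1$ has the required property.

\smallskip
\emph{Case 2: $A$ has characteristic $p$.} After inverting a nonzero element, we may assume that $A$ is a standard smooth $\FF_p$-algebra, and so is the reduction of a smooth $\ZZ$-algebra. Let $\tilde A$ be the $p$-adic completion of the latter. It is a Noetherian ring in which $p$ is a nonzerodivisor, and $\tilde A/p\tilde A=A$. By smoothness, the Frobenius endomorphism of $A$ lifts to an endomorphism $\psi$ of $\tilde A$. Since the Frobenius endomorphism of $A$ is flat, the local criterion \cite[Theorem~22.3]{Matsumura} shows that $\psi$ is flat. Extend it to a flat endomorphism of $S=\tilde A[\bsy]$ by setting $\psi(y_i)=y_i^p$. Choose lifts $\tilde\bsg$ of $\bsg$ to $S$, let $\frakc$ be the ideal they generate, and put
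\[
M^j_e=H^j_\frakc(S/p^eS)\qquad\text{for }e\ge1\,.
\]

Call an $S$-module $M$, together with an isomorphism $\psi^*M\to M$, a \emph{$\psi$-module}. As $\psi^*$ is exact, these form an Abelian category, with kernels and cokernels those of the underlying $S$-modules. The $\psi$-modules killed by $p$ are the $F$-modules over $A[\bsy]$. The ideals $\psi(\frakc)S+pS$ and $\frakc+pS$ have the same radical, so flat base change gives isomorphisms
\[
\psi^*M^j_e\ \cong\ H^j_{\psi(\frakc)S}(S/p^eS)\ =\ M^j_e\,.
\]
For $e=1$ this is the usual $F$-module structure on $H^j_{(\bsg)}(A[\bsy])$. These isomorphisms are natural, and $\psi(p)=p$, so
\[
M^j_1\overset{p^e}\to M^j_{e+1}\to M^j_e
\]
is an exact sequence of $\psi$-modules.

The $F$-modules $M^j_1$ have finite length, and vanish for $j>t$. We draw two conclusions. First, the images of the maps $M^j_{e+1}\to M^j_1$ form a descending chain of $F$-submodules, so there is an integer $c$ such that
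\begin{equation}
\label{eqn:stable}
\operatorname{image}\big(M^j_{e+1}\to M^j_1\big)=\operatorname{image}\big(M^j_{c+1}\to M^j_1\big)
\end{equation}
for all $j$ and all $e\ge c$. Second, let $L_1,\dots,L_r$ be the composition factors of $M^0_1,\dots,M^t_1$. By induction on $e$, every $M^j_e$ has a finite filtration with factors taken from this one list.

Write $L_i=\varinjlim_sF^{s*}L_i^0$, with $L_i^0$ finitely generated over $A[\bsy]$. Choose a nonzero $a\in A$ such that each $(L_i^0)_a$ is free over $A_a$. The $s$-th iterate of the Frobenius endomorphism of $A[\bsy]$ is obtained by raising the coefficients to the $p^s$-th power, and then applying the $A$-algebra map that raises the variables to the $p^s$-th power; the second map is free. As an $A$-module, $F^{s*}L_i^0$ is therefore a direct sum of copies of the pullback of the $A$-module $L_i^0$ along the $s$-th Frobenius iterate of $A$. It follows that $(F^{s*}L_i^0)_a$ is free over $A_a$, and hence that $(L_i)_a$ is flat over $A_a$.

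Now let $\phi\colon A\to\kappa$ be given, with $\phi(a)\neq0$, and use smoothness to lift it to $\tilde A\to W$. Since $p$ is a nonzerodivisor in both rings, one has
\[
\Tor^{\tilde A}_\ell(M,W)=\Tor^{\tilde A/p^e\tilde A}_\ell(M,W/p^eW)
\]
for each $\tilde A$-module $M$ killed by $p^e$. For $\ell>0$, this vanishes when $M=L_i$, because $\phi$ factors through $A_a$. It consequently vanishes when $M=M^j_e$. It also vanishes when $M$ is a term of the \v Cech complex of $S/p^eS$ on $\tilde\bsg$, as these terms are flat over $\tilde A/p^e\tilde A$. Thus the cohomology of that bounded complex commutes with $-\otimes_{\tilde A}W$. Taking $\frakb=\frakc W[\bsy]$, we obtain isomorphisms
\[
M^j_e\otimes_{\tilde A}W\ \cong\ H^j_\frakb\big(W[\bsy]/p^eW[\bsy]\big)
\]
that are compatible with the reduction maps. By \eqref{eqn:stable}, applied with $j=k-1$, the chain $Z_\bullet$ for $\frakb$ is constant from $Z_c$ onwards. Lemma~\ref{lemma:divisible} shows that $N=p^c$ has the required property.
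\end{proof}

\begin{remark}
The integer $c$ in Case~2 cannot be read off from the exponent of the torsion in Koszul cohomology. Indeed, appending $p$ to a list of generators does not change the chain $Z_\bullet$, while it makes $p$ annihilate all of the Koszul cohomology.
\end{remark}

\begin{notation}
\label{notation:universal}
Given $m$ and $d$, let $t=\binom{m+d}{d}$ be the number of monomials in $\bsy$ of degree at most $d$. Let $\bsG=G_1,\dots,G_t$ be polynomials in $\bsy$ of degree $d$ whose $t^2$ coefficients are independent indeterminates, and let $U$ be the polynomial ring over $\ZZ$ in these coefficients.

Suppose that an element $a_\frakq\in U\smallsetminus\frakq$ has been chosen for each prime $\frakq$ of $U$. By Noetherian induction, finitely many of the locally closed sets
\[
\Spec\,(U/\frakq)[1/a_\frakq]
\]
cover $\Spec U$. We refer to the members of such a finite cover as \emph{strata}.
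\end{notation}

\begin{theorem}
\label{thm:fixed}
Given $m$ and $d$, there is a positive integer $N$ with the following property. If $V$ is a discrete valuation ring of mixed characteristic with uniformizer $\pi$, and $\frakb\subseteq V[y_1,\dots,y_m]$ is generated in degree at most $d$, then $N\,T^k_\frakb(V[\bsy])$ is $\pi$-divisible for each $k\ge1$.
\end{theorem}

\begin{proof}
For each prime $\frakq$ of $U$, apply Proposition~\ref{prop:generic} to $U/\frakq$ and the image of $\bsG$, obtaining $a_\frakq$ and $N_\frakq$. Choose finitely many strata, and let $N$ be the product of the corresponding integers $N_\frakq$.

The ring $V$ has a faithfully flat extension that is a complete discrete valuation ring with uniformizer $\pi$ and a perfect residue field. We may therefore assume that $V$ is complete, with perfect residue field $\kappa$ of characteristic $p$. Then $V$ is a finite free algebra over $W=W(\kappa)$.

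The image of $\frakb$ in $\kappa[\bsy]$ is generated by at most $t$ polynomials of degree at most $d$, hence by $\phi(\bsG)$ for some $\phi\colon U\to\kappa$. Let $\frakc\subseteq W[\bsy]$ be generated by lifts of $\phi(\bsG)$. The kernel of $\phi$ belongs to a stratum, so $N\,T^k_\frakc(W[\bsy])$ is $p$-divisible. By flat base change, $N\,T^k_{\frakc V[\bsy]}(V[\bsy])$ is $p$-divisible, and hence $\pi$-divisible. Finally, $\frakb$ and $\frakc V[\bsy]$ agree modulo $\pi$, and $N$ is a unit multiple of a power of $\pi$, so Remark~\ref{rem:lifts} gives the assertion for $\frakb$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic linear sections}
\label{sec:sections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a polynomial ring $A[\bsx]$, we let $\calD$ denote the ring of $A$-linear differential operators. It is generated over $A[\bsx]$ by the divided powers
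\[
\partial_i^{[j]}=\frac1{j!}\frac{\partial^j}{\partial x_i^j}\,.
\]
For $\pi\in A$, it acts on the \v Cech complexes of $A[\bsx]$ and of $A[\bsx]/(\pi^e)$. When $\pi$ is a nonzerodivisor, the maps of local cohomology modules that appear in Section~\ref{sec:bockstein} are thus $\calD$-linear. Moreover, $\calD/\pi\calD$ is the corresponding ring of operators for $(A/\pi A)[\bsx]$; see \cite[\S\,2.1]{BBLSZ}.

The next lemma is a version of \cite[Theorem~1]{Zhang} that applies to subquotients.

\begin{lemma}
\label{lemma:height}
Let $K$ be a field of characteristic $p>0$, let $f$ be a nonzero element of $K[x_1,\dots,x_n]$, and let $L$ be a $\calD$-module subquotient of $K[\bsx]_f$. Then each associated prime of $L$ has height at most $\deg f$.
\end{lemma}

\begin{proof}
Suppose that $\frakp\in\Ass L$ has height $r>\deg f$. Renumber the variables so that $x_{r+1},\dots,x_n$ are algebraically independent modulo $\frakp$, and invert the nonzero polynomials in these variables. The operators $\partial_i^{[j]}$ with $i\le r$ continue to act, so, after replacing $K$ by $K(x_{r+1},\dots,x_n)$, we may assume that $n=r$. Next, extend $K$ to its algebraic closure and translate the variables, so that $L$ has a nonzero element $\eta$ killed by $x_1,\dots,x_r$. None of these steps increases the degree of $f$.

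For $q$ a power of $p$, set $\partial=\partial_1^{[q-1]}\cdots\partial_r^{[q-1]}$. Applying $\partial_i^{[j]}$ to the equation $x_i\eta=0$ gives $x_i\partial_i^{[j]}\eta=-\partial_i^{[j-1]}\eta$. It follows that
\[
(x_1\cdots x_r)^{q-1}\partial\eta=\pm\eta\,,
\]
and so $\partial\eta\neq0$.

On the other hand, let $g/f^s$ represent $\eta$, and take $q\ge s$. The operator $\partial$ commutes with multiplication by $q$-th powers, so
\[
\partial(g/f^s)=\partial(gf^{q-s})/f^q\,.
\]
For large $q$, the degree of $gf^{q-s}$ is less than $r(q-1)$, and then $\partial(gf^{q-s})=0$. This contradicts $\partial\eta\neq0$.
\end{proof}

\begin{notation}
\label{notation:section}
Let $V$ be a discrete valuation ring of mixed characteristic, with uniformizer $\pi$ and residue field $\kappa$, and let $S=V[x_1,\dots,x_n]$. Given $m\ge0$, adjoin indeterminates $y_j$ and $u_{ij}$, for $1\le i\le n$ and $1\le j\le m$, and define elements $v_i$ by
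\begin{equation}
\label{eqn:section}
x_i=v_i+u_{i1}y_1+\dots+u_{im}y_m\,.
\end{equation}
Then $S[\bsu,\bsy]=V[\bsu,\bsv,\bsy]$. Set
\[
V'=V[\bsu,\bsv]_{(\pi)}\qquad\text{and}\qquad S'=V'[y_1,\dots,y_m]\,.
\]
The ring $V'$ is a discrete valuation ring of mixed characteristic with uniformizer $\pi$, and $S'$ is flat over $S$. An element of $S$ of degree at most $d$ has degree at most $d$ in $\bsy$.
\end{notation}

The extension $S\subseteq S'$ is not faithfully flat when $n>m$. Nevertheless, it detects the modules that concern us:

\begin{proposition}
\label{prop:section}
Let $\fraka\subseteq S$ be generated in degree at most $d$, and let $L$ be a $\calD$-module subquotient of $H^{k-1}_\fraka(S/\pi S)$. Take $m=(k-1)d$. Then $\frakp\mapsto\frakp S'$ defines an injective map
\[
\Ass_SL\to\Ass_{S'}(L\otimes_SS')\,.
\]
In particular, if $L\otimes_SS'=0$, then $L=0$.
\end{proposition}

\begin{proof}
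By the \v Cech complex, $L$ has a finite filtration whose factors are $\calD$-module subquotients of modules $\kappa[\bsx]_f$, with $f$ a product of $k-1$ generators of $\fraka$. Let $\frakp\in\Ass L$. By Lemma~\ref{lemma:height}, the prime $\frakp/\pi S$ has height at most $m$.

We claim that the images of $\bsu,\bsv$ in $(S/\frakp)[\bsu,\bsy]$ are algebraically independent over $\kappa$. Set $r=\max\{n-m,0\}$, and renumber the variables so that $x_1,\dots,x_r$ are algebraically independent modulo $\frakp$. Let $\alpha$ be the $n\times m$ matrix with $\alpha_{r+j,\,j}=1$ for $1\le j\le n-r$, and all other entries zero. The entries of the vector $\bsx-\alpha\bsy$ are
\[
x_1,\ \dots,\ x_r,\ x_{r+1}-y_1,\ \dots,\ x_n-y_{n-r}\,,
\]
and these are algebraically independent in $(S/\frakp)[\bsy]$. Given a nonzero polynomial $\Phi\in\kappa[\bsu,\bsv]$, expand it as
\[
\Phi=\sum_\gamma(\bsu-\alpha)^\gamma\,\Phi_\gamma(\bsv)\,,
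\]
and choose $\gamma$ of least total degree with $\Phi_\gamma\neq0$. Since
\[
\bsv=(\bsx-\alpha\bsy)-(\bsu-\alpha)\bsy\,,
\]
the coefficient of $(\bsu-\alpha)^\gamma$ in the image of $\Phi$ in $(S/\frakp)[\bsy][\bsu]$ is $\Phi_\gamma(\bsx-\alpha\bsy)$. This is nonzero, which proves the claim.

The claim says that the prime $\frakp S[\bsu,\bsy]$ contains none of the elements that are inverted in forming $S'$. Hence $\frakp S'$ is prime, and contracts to $\frakp$. By flatness, an embedding of $S/\frakp$ in $L$ gives one of $S'/\frakp S'$ in $L\otimes_SS'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}
\label{thm:main}
For positive integers $k$ and $d$, there exist positive integers $N=N(k,d)$ and $C=C(k,d)$ such that the following hold for every $n$, and every ideal $\fraka$ of $R=\ZZ[x_1,\dots,x_n]$ generated by polynomials $f_1,\dots,f_s$ of degree at most $d$.
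\begin{enumerate}
\item If $T$ is the torsion subgroup of $H^k_\fraka(R)$, then $NT$ is divisible. In particular, if the prime $p$ does not divide $N$, the Bockstein homomorphism
\[
H^{k-1}_\fraka(R/p^eR)\to H^k_\fraka(R/p^eR)
\]
is zero for each $e\ge1$.

\item Suppose that the coefficients of the $f_i$ have absolute value at most $h$, where $h\ge3$. Then the product of the prime integers that are zerodivisors on $H^k_\fraka(R)$ is at most $h^C$.

\item With $h$ as above, $H^k_\fraka(R)$ has at most $C\log h/\log\log h$ associated prime ideals.
\end{enumerate}
\end{theorem}

We begin with the local form of (1). It allows the base to be arbitrarily ramified, so the same integer $N$ works over the ring of integers of every number field.

\begin{theorem}
\label{thm:local}
Given $k$ and $d$, there is a positive integer $N$ with the following property. Let $V$ be a discrete valuation ring of mixed characteristic with uniformizer $\pi$, and let $\fraka$ be an ideal of $S=V[x_1,\dots,x_n]$ whose image in $S/\pi S$ is generated, up to radical, in degree at most $d$. Then $N\,T^k_\fraka(S)$ is $\pi$-divisible.
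\end{theorem}

\begin{proof}
Let $N$ be the integer given by Theorem~\ref{thm:fixed} for $m=(k-1)d$ and $d$, and write $NV=\pi^cV$. By Remark~\ref{rem:lifts}, we may assume that $\fraka$ itself is generated in degree at most $d$. Let $S'$ be as in Notation~\ref{notation:section}, and let $Z_\bullet$ and $Z'_\bullet$ be the chains attached to $\fraka$ and $\fraka S'$.

Let $e\ge c$. Theorem~\ref{thm:fixed} applies to $\fraka S'\subseteq V'[\bsy]$, so $Z'_e=Z'_c$ by Lemma~\ref{lemma:divisible}. By flatness,
\[
(Z_c/Z_e)\otimes_SS'=Z'_c/Z'_e=0\,.
\]
As $Z_c/Z_e$ is a $\calD$-module subquotient of $H^{k-1}_\fraka(S/\pi S)$, Proposition~\ref{prop:section} gives $Z_e=Z_c$. Now apply Lemma~\ref{lemma:divisible} once more.
\end{proof}

To count associated primes, we use the following.

\begin{remark}
\label{rem:length}
Let $Q$ be a polynomial ring in $m$ variables over any field. By \cite[Theorem~3.5]{KMSZ}, the $\calD$-module $Q_f$ has length at most $(1+\deg f)^m$. Hence, if $\frakb$ is generated by $t$ polynomials of degree at most $d$, then $H^j_\frakb(Q)$ has length at most $2^t(1+jd)^m$. A simple $\calD$-module $L$ has only one associated prime, since $H^0_\frakp(L)$ is a nonzero $\calD$-submodule for each $\frakp\in\Ass L$. Thus every $\calD$-module quotient of $H^j_\frakb(Q)$ has at most $2^t(1+jd)^m$ associated primes.
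\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Take $N$ as in Theorem~\ref{thm:local}. The $p$-primary component $T_p$ of $T$ is $T^k_\fraka(\ZZ_{(p)}[\bsx])$, so $NT_p$ is a $p$-divisible $p$-primary group, and is therefore divisible. Hence $NT$ is divisible. If $p\nmid N$, then $T_p$ is itself divisible. The connecting map $H^{k-1}_\fraka(R/p^eR)\to H^k_\fraka(R)$ has image in $T_p=p^eT_p$, which maps to zero in $H^k_\fraka(R/p^eR)$.

\smallskip
(2) Set $m=(k-1)d$, and let $t$, $\bsG$, and $U$ be as in Notation~\ref{notation:universal}. By generic freeness, we may choose finitely many strata $\Spec A_\frakq$, where $A_\frakq=(U/\frakq)[1/a_\frakq]$, such that every $H^j(\bsG;A_\frakq[\bsy])$ is a free $A_\frakq$-module. This choice depends only on $k$ and $d$.

We may assume that $\fraka\neq0$. Put $B=\ZZ[\bsu,\bsv]$, and use \eqref{eqn:section} to regard the $f_i$ as elements of $B[\bsy]$. Their coefficients form an $s\times t$ matrix $X$ over $B$. Let $r\le t$ be its rank, and renumber the $f_i$ so that the first $r$ rows have a nonzero $r\times r$ minor $\mu_0$. Define $\phi\colon U\to B$ by
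\[
\phi(\bsG)=f_1,\dots,f_r,0,\dots,0\,.
\]
The kernel of $\phi$ is prime, so it belongs to a stratum $\Spec A_\frakq$. Set
\[
\mu=\mu_0\,\phi(a_\frakq)\,,
\]
which is a nonzero element of $B$.

Let $p$ be a prime integer that does not divide $\mu$ in $B$. We show that $p$ is a nonzerodivisor on $H^k_\fraka(R)$. Use Notation~\ref{notation:section} with $V=\ZZ_{(p)}$, so that $V'=B_{(p)}$ and $\mu$ is a unit of $V'$. By Cramer's rule, each $f_i$ is a $V'$-linear combination of $f_1,\dots,f_r$, and so $\phi(\bsG)$ generates $\fraka S'$. The map $U\to V'$ factors through $A_\frakq$, so
\[
H^k(\phi(\bsG);S')=H^k(\bsG;A_\frakq[\bsy])\otimes_{A_\frakq}V'
\]
is a free $V'$-module. By Theorem~\ref{thm:BBLSZ}, $p$ is a nonzerodivisor on $H^k_\fraka(S')$. Now
\[
L_p=\big(0:_{H^k_\fraka(S)}p\big)
\]
is a $\calD$-module quotient of $H^{k-1}_\fraka(S/pS)$, and we have shown that $L_p\otimes_SS'=0$. Proposition~\ref{prop:section} gives $L_p=0$, as required.

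The product of the primes in question thus divides every coefficient of $\mu$, and it remains to bound these coefficients independently of $n$ and $s$. Upon substituting \eqref{eqn:section} into a monomial $\bsx^\gamma$ of degree at most $d$, one obtains a polynomial with coefficients at most $d!$. Each of its terms determines $\gamma$, since $\gamma_i$ is the total degree of that term in $v_i,u_{i1},\dots,u_{im}$. Hence the entries of $X$ have degree at most $d$, and coefficients of absolute value at most $d!\,h$. A monomial of degree at most $\ell d$ has at most $\ell^{\ell d}$ ordered factorizations into $\ell$ monomials, however many variables there are. So a product of $\ell$ entries of $X$ has coefficients of absolute value at most
\[
\ell^{\ell d}(d!\,h)^\ell\,.
\]
Finally, $\mu=\phi(\Theta)$, where $\Theta$ is the product of some $a_\frakq$ and a minor of the coefficient matrix of $\bsG$. There are finitely many such elements $\Theta$ of $U$, and they depend only on $k$ and $d$. The coefficients of $\mu$ therefore have absolute value at most $h^C$, for a suitable $C=C(k,d)$.

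\smallskip
(3) Let $\omega$ be the number of prime integers that are zerodivisors on $H^k_\fraka(R)$. By (2) one has $\omega!\le h^C$, so $\omega$ is at most $\log h/\log\log h$ times a constant depending on $C$. Since $\log h/\log\log h\ge1$, it suffices to bound, in terms of $k$ and $d$, the number of associated primes lying over any one prime ideal of $\ZZ$, and then to enlarge $C$.

The associated primes that contain a prime integer $p$ correspond to those of $L_p$. By Proposition~\ref{prop:section}, they are no more numerous than the associated primes of
\[
L_p\otimes_SS'=\big(0:_{H^k_\fraka(S')}p\big)\,.
\]
This is a $\calD$-module quotient of $H^{k-1}_\fraka(S'/pS')$, where $S'/pS'$ is a polynomial ring in $m$ variables over a field. The image of $\fraka$ there is generated by $t$ polynomials of degree at most $d$. Remark~\ref{rem:length} gives the bound $2^t(1+m)^m$.

The associated primes lying over the zero ideal correspond to those of $H^k_\fraka(\QQ[\bsx])$. By faithful flatness, it is enough to count the associated primes of $H^k_\fraka(Q)$, where $Q=\CC[\bsx]$. We first reduce the number of generators. Choose $g_1,\dots,g_{k+1}$ successively in the $\CC$-span of the $f_i$, with $g_{j+1}$ outside those minimal primes of $(g_1,\dots,g_j)$ that do not contain $\fraka$. Set $\frakb=(g_1,\dots,g_{k+1})$. Every prime that contains $\frakb$ but not $\fraka$ has height at least $k+1$. In the minimal injective resolution $E^\bullet$ of $Q$, the module $E^j$ is a direct sum of injective hulls of modules $Q/\frakp$ with $\frakp$ of height $j$. So the inclusion $\Gamma_\fraka(E^\bullet)\subseteq\Gamma_\frakb(E^\bullet)$ is an equality in degrees at most $k$, and
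\[
H^k_\fraka(Q)=H^k_\frakb(Q)\,.
\]

Apply \cite[Theorem~B]{AH} to the homogeneous components of positive degree of the $g_j$. It provides a regular sequence of forms $z_1,\dots,z_\nu$ of degree at most $d$, with $\nu$ bounded in terms of $k$ and $d$, such that the $g_j$ belong to $Q_0=\CC[z_1,\dots,z_\nu]$. The ring $Q$ is free over the polynomial ring $Q_0$, and each $g_j$ has degree at most $d$ in $z_1,\dots,z_\nu$. By Remark~\ref{rem:length}, the module $H_0=H^k_{(g_1,\dots,g_{k+1})}(Q_0)$ has at most $2^{k+1}(1+kd)^\nu$ associated primes.

By \cite[Theorem~23.2]{Matsumura}, the associated primes of $H^k_\frakb(Q)=H_0\otimes_{Q_0}Q$ are those of the fibers of $Q_0\to Q$ over the primes in $\Ass H_0$. Each fiber is Cohen--Macaulay, so it has no embedded primes. It is defined in an affine space by $\nu$ equations of degree at most $d$, so it has at most $d^\nu$ irreducible components, by B\'ezout's inequality. Thus $H^k_\frakb(Q)$ has at most $2^{k+1}(1+kd)^\nu d^\nu$ associated primes.
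\end{proof}

\begin{corollary}
\label{cor:faithful}
Let $\fraka\subseteq R=\ZZ[x_1,\dots,x_n]$ be generated in degree at most $d$. Then $H^k_\fraka(R)$ is either a faithful $R$-module, or is killed by $N(k,d)$.
\end{corollary}

\begin{proof}
Suppose that a nonzero polynomial $g$ kills $H=H^k_\fraka(R)$. As in \cite{DSZ}, the Leibniz rule and induction on the order show that every divided-power derivative of $g$ kills $H$. One of these derivatives is a nonzero integer, namely the coefficient of a term of highest degree. So $H$ is a torsion group of finite exponent. Its subgroup $NH$ is divisible, and hence zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Example~\ref{example:lines}, divisible torsion appears at any prescribed primes, with $k$ and $d$ fixed. In Example~\ref{example:SR}, Stanley--Reisner ideals give lower bounds for $N(k,d)$.

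\begin{example}
\label{example:lines}
Let $h\ge3$ be an integer, let $R=\ZZ[w,x,y,z]$, and consider
\[
\fraka=(x,y)\,(z,\ x-hw)\,.
\]
This ideal is generated by four quadrics. It defines two lines in $\PP^3$ that are skew over $\QQ$, and that meet modulo the prime factors of $h$. The Mayer--Vietoris sequence gives
\[
H^3_\fraka(R)\ \cong\ H^4_{(x,y,z,hw)}(R)\ \cong\ H^3_{(x,y,z)}\big(\ZZ[x,y,z]\big)\otimes_\ZZ\frac{\ZZ[w]_{hw}}{\ZZ[w]}\,.
\]
The first factor is a free Abelian group, so the torsion subgroup of $H^3_\fraka(R)$ is a direct sum of copies of $\ZZ[1/h]/\ZZ$. Thus ``divisible'' cannot be replaced by ``zero'' in Theorem~\ref{thm:main}\,(1).

Take $h$ to be the product of the first $\omega$ primes. The primes that are zerodivisors on $H^3_\fraka(R)$ then have product $h$. There are at least $\omega$ associated primes, and $\omega$ is asymptotic to $\log h/\log\log h$. Hence, apart from the value of $C$, the dependence on $h$ in parts (2) and (3) cannot be improved.
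\end{example}

\begin{example}
\label{example:SR}
Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$, with Stanley--Reisner ideal $\fraka\subseteq R$. If the torsion subgroup of $\tilde H^j(\Delta;\ZZ)$ is $\ZZ/p\ZZ$, then the topological Bockstein homomorphism into $\tilde H^j(\Delta;\ZZ/p\ZZ)$ is nonzero. By \cite[Corollary~5.9]{SW}, so is
\[
H^{n-j-1}_\fraka(R/pR)\to H^{n-j}_\fraka(R/pR)\,.
\]

First take $\Delta$ to be the barycentric subdivision of a triangulation of the $p$-fold dunce cap, with $j=2$. Its minimal nonfaces have two elements, so $\fraka$ is generated by quadrics. Hence every prime divides $N(k,2)$ for some $k$.

Next, by Newman \cite[Theorem~1]{Newman}, there is a complex $\Lambda$ on $n$ vertices, with $n$ at most a constant multiple of $\sqrt{\log p}$, such that the torsion subgroup of $H_1(\Lambda;\ZZ)$ is $\ZZ/p\ZZ$. Take $\Delta$ to be the Alexander dual of $\Lambda$, so that
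\[
\tilde H^{n-4}(\Delta;\ZZ)\ \cong\ H_1(\Lambda;\ZZ)\,.
\]
Then $H^3_\fraka(R/pR)\to H^4_\fraka(R/pR)$ is nonzero, and $\fraka$ is generated in degree at most $n$. Consequently there is a constant $\varepsilon>0$ such that every prime $p\le\exp(\varepsilon d^2)$ divides $N(4,d)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BBLSZ}

\bibitem[AH]{AH}
T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc.~\textbf{33} (2020), 291--309.

\bibitem[BBLSZ]{BBLSZ}
B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, and W.~Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math.~\textbf{197} (2014), 509--519.

\bibitem[DSZ]{DSZ}
R.~Datta, N.~Switala, and W.~Zhang, \emph{Annihilators of $D$-modules in mixed characteristic}, arXiv:1907.09948.

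\bibitem[EK]{EK}
M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque~\textbf{293} (2004).

\bibitem[ESS]{ESS}
D.~Erman, S.~V~Sam, and A.~Snowden, \emph{Generalizations of Stillman's conjecture via twisted commutative algebras}, arXiv:1804.09807.

\bibitem[HNPW]{HNPW}
D.~J.~Hern\'andez, L.~N\'u\~nez-Betancourt, F.~P\'erez, and E.~E.~Witt, \emph{Lyubeznik numbers and injective dimension in mixed characteristic}, arXiv:1512.02298.

\bibitem[KMSZ]{KMSZ}
M.~Katzman, L.~Ma, I.~Smirnov, and W.~Zhang, \emph{$D$-module and $F$-module length of local cohomology modules}, Trans. Amer. Math. Soc.~\textbf{370} (2018), 8551--8580.

\bibitem[Ly1]{Ly1}
G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math.~\textbf{113} (1993), 41--55.

\bibitem[Ly2]{Ly2}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math.~\textbf{491} (1997), 65--130.

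\bibitem[Ma]{Ma}
L.~Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

\bibitem[Mat]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math.~\textbf{8}, Cambridge University Press, Cambridge, 1986.

\bibitem[Ne]{Newman}
A.~Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, Discrete Comput. Geom.~\textbf{62} (2019), 433--460.

\bibitem[Si]{Singh}
A.~K.~Singh, \emph{$p$-torsion elements in local cohomology modules}, Math. Res. Lett.~\textbf{7} (2000), 165--176.

\bibitem[SW]{SW}
A.~K.~Singh and U.~Walther, \emph{Bockstein homomorphisms in local cohomology}, J. Reine Angew. Math.~\textbf{655} (2011), 147--164.

\bibitem[Zh]{Zhang}
Y.~Zhang, \emph{A property of local cohomology modules of polynomial rings}, Proc. Amer. Math. Soc.~\textbf{139} (2011), 125--128.

\end{thebibliography}

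\end{document}
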